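\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A rationality theorem for star products]
{A rationality theorem for star products with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the standard star product with separation of variables on an arbitrary pseudo-K\"ahler manifold has no denominators and is a rational function of the deformation parameter modulo every integer. The same is true of the asymptotic series of the Bergman kernel.
\end{abstract}
\subjclass[2020]{53D55, 53C55, 32A25, 11B37}
\keywords{deformation quantization with separation of variables, convergence, congruences, Bergman kernel}

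\maketitle

\section{Star products with separation of variables and their convergence}

Let $z^1,\ldots,z^n$ be holomorphic coordinates on a chart of a complex manifold. We write $\p_k=\p/\p z^k$ and $\bp_l=\p/\p\bar z^l$. A potential is a polynomial
\[
\Phi=\Phi_0+\nu\Phi_1+\ldots+\nu^d\Phi_d
\]
whose coefficients are smooth complex-valued functions, such that the matrix $g_{k\bar l}=\p_k\bp_l\Phi_0$ has an inverse $g^{\bar lk}$. It was shown in \cite{CMP1} that there is a unique star product $f\ast h=\sum_r\nu^rC_r(f,h)$ with unity $1$ which differentiates $f$ only in $\bar z$ and $h$ only in $z$, and whose left and right multiplication operators satisfy
\begin{equation}\label{E:def}
L_{\p_k\Phi}=P_k:=\p_k\Phi+\nu\p_k,\qquad R_{\bp_l\Phi}=\bp_l\Phi+\nu\bp_l.
\end{equation}
If $\Phi=\Phi_0$ is the potential of a pseudo-K\"ahler metric, we get the standard star product with separation of variables, also constructed in \cite{BW}. The potential $-\Phi_0+\nu\log\det g$ gives the opposite of the Berezin--Toeplitz star product \cite{KS}.

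The operators $C_r$ were expressed through graphs in \cite{RT}, \cite{G}, and \cite{X}, and through the curvature in \cite{Inv}. These formulas produce one power of $\nu$ at a time. They also introduce denominators, namely the orders of automorphism groups of graphs or the eigenvalues of an Euler operator. They do not tell what kind of function of $\nu$ the series $f\ast h$ is.

On compact Hermitian symmetric spaces \cite{CGR} and, more generally, on flag manifolds \cite{Flag}, \cite{AL}, the product of two algebraic observables is rational in $\nu$. On a general manifold the product terminates on the symbols of holomorphic differential operators \cite{CLL}. Otherwise it may diverge, even for rational functions and the flat metric. For analytic data one has Gevrey estimates \cite{RSV}, \cite{D}. A survey of the convergence problem is given in \cite{W}.

In this paper we prove that the rationality known for flag manifolds holds for every metric after reduction modulo an integer. The main result is a closed formula for the star product modulo any integer $q$, which sums all powers of $\nu$ at once (Theorem \ref{T:main}). It gives an associative product for $p$-adic values of $\nu$, including values on the unit circle. We deduce that the Bergman coefficients satisfy a linear recurrence modulo every integer (Theorem \ref{T:berg}).

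Over $\C$ our conclusions are partial. We show that for algebraic data the series $f\ast h$ is rational as soon as it is algebraic in $\nu$ or, if the data are defined over $\Q(i)$, meromorphic in the plane (Theorem \ref{T:complex}). We do not know whether convergence near $\nu=0$ already forces rationality.

Two ideas in the proof come from elsewhere. The use of $p$-th powers, which become central modulo $p$, is basic to quantization in positive characteristic, where it is applied with a formal parameter \cite{BK}. A star product was obtained by inverting finite matrices in the homogeneous case in \cite{AL}.

\section{A star product without denominators}

For a multi-index $\alpha$ we denote by $\p^{[\alpha]}=\p^\alpha/\alpha!$ and $\bp^{[\alpha]}=\bp^\alpha/\alpha!$ the operators that give Taylor coefficients. Let $A$ be a unital ring of smooth functions on the chart, or of germs at a point. We call $A$ \emph{admissible} if it is stable under all the operators $\p^{[\alpha]}$, $\bp^{[\alpha]}$ and contains the functions
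\[
z^k,\quad \bar z^l,\quad \p_k\Phi_j,\quad \bp_l\Phi_j,\quad 1/\det g.
\]
We do not ask $A$ to contain $\Q$.

Any given functions generate a smallest admissible ring. Another example is the ring of analytic germs at the origin with Taylor coefficients in a subring $S\subset\C$, provided that $S$ contains $1/\det g(0)$ and the Taylor coefficients of $d\Phi$. If $d\Phi$ is algebraic, then $S$ can be taken finitely generated by Eisenstein's theorem. This is so for every submanifold of a projective space with the induced metric.

Set $x_k=\p_k\Phi_0$. As in \cite{Inv}, we use the operators $D^k=g^{\bar lk}\bp_l$, which satisfy $D^kx_j=\delta^k_j$. For a function $f$ put
\[
\hat f=\sum_\alpha(\bp^{[\alpha]}f)\,\bar u^\alpha,\qquad t_k=\hat x_k-x_k,
\]
where $\bar u^1,\ldots,\bar u^n$ are formal variables. The map $f\mapsto\hat f$ is a ring homomorphism. From now on $A$ is admissible.

\begin{lemma}\label{L:div}
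The operators $D^k$ commute, the operators $D^{[\alpha]}=D^\alpha/\alpha!$ preserve $A$, and $\hat f=\sum_\alpha(D^{[\alpha]}f)\,t^\alpha$.
\end{lemma}

\begin{proof}
The series $t_k\in A[[\bar u]]$ has the linear part $g_{k\bar l}\bar u^l$, and the matrix $g_{k\bar l}$ is invertible over $A$. Hence $A[[\bar u]]=A[[t]]$. By the chain rule, $\widehat{D^kf}=\p\hat f/\p t_k$. So the operators $D^k$ commute, and $D^{[\alpha]}f$ is the coefficient of $t^\alpha$ in $\hat f$.
\end{proof}

Since the star product differentiates its first argument only in $\bar z$, it can be uniquely written as
\begin{equation}\label{E:E}
f\ast h=\sum_\alpha(D^{[\alpha]}f)\,E_\alpha h,\qquad E_\alpha=\sum_r\nu^rE_{\alpha,r}.
\end{equation}
Here $E_{\alpha,r}$ are differential operators, and only finitely many of them are nonzero for each $r$. The operators $P_k$ commute. Set
\[
\sigma_\beta:=P^\beta1\in A[\nu].
\]
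Then $\sigma_\beta\equiv x^\beta$ modulo $\nu$. Associativity and (\ref{E:def}) give $L_{\sigma_\beta}=P^\beta$, that is,
\begin{equation}\label{E:system}
P^\beta=\sum_\alpha(D^{[\alpha]}\sigma_\beta)\,E_\alpha.
\end{equation}

Let $A[\p]$ be the ring of operators $\sum a_\gamma\p^\gamma$ with $a_\gamma\in A$. The derivatives in it are not divided by factorials. The coefficient of $\nu^r$ in the left-hand side of (\ref{E:system}) lies in $A[\p]$. In the right-hand side this coefficient is
\[
E_{\beta,r}+\sum_{\alpha<\beta}\binom\beta\alpha x^{\beta-\alpha}E_{\alpha,r}
\]
plus a finite combination of the operators $E_{\alpha,s}$ with $s<r$. By Lemma \ref{L:div}, the coefficients of that combination lie in $A$. Induction on $r$, and on $|\beta|$ for fixed $r$, shows that $E_{\beta,r}\in A[\p]$.

The same argument applies to right multiplication, with $z$ and $\bar z$ interchanged. We obtain the following theorem.

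\begin{theorem}\label{T:int}
If $f\in A[[\nu]]$, then $L_f\in A[\p][[\nu]]$ and $R_f\in A[\bp][[\nu]]$. In particular, $A[[\nu]]$ is closed under the star product.
\end{theorem}

\section{A closed formula modulo an integer}

Theorem \ref{T:int} makes the coefficients in (\ref{E:E}) highly divisible. Indeed, $\bp_l=g_{k\bar l}D^k$, so every operator in $A[\bp]$ is a combination of the operators $D^\alpha=\alpha!D^{[\alpha]}$ with coefficients in $A$. On the other hand, $R_h=\sum_\alpha(E_\alpha h)D^{[\alpha]}$. Therefore
\begin{equation}\label{E:fact}
E_\alpha h\in\alpha!\,A[[\nu]]\quad\mbox{for all } h\in A[[\nu]].
\end{equation}

Fix an integer $q\geq2$ and set $A_q=A/qA$. We write $\alpha<q$ if all entries of $\alpha$ are less than $q$. By (\ref{E:fact}), the operator $E_\alpha$ acts as zero on $A_q[[\nu]]$ unless $\alpha<q$. So (\ref{E:system}) turns into a finite linear system with the matrix
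\[
W_q=\left(D^{[\alpha]}\sigma_\beta\right)_{\beta,\alpha<q}.
\]
The entries of $W_q$ lie in $A[\nu]$. Modulo $\nu$ it is triangular with ones on the diagonal, so that $\det W_q\in1+\nu A[\nu]$. Solving the system, we get for all $f,h\in A[[\nu]]$ that
\begin{equation}\label{E:main}
f\ast h\equiv\sum_{\alpha,\beta<q}(D^{[\alpha]}f)\,(W_q^{-1})_{\alpha\beta}\,P^\beta h\pmod q.
\end{equation}

We will now see that one denominator serves for all powers of a prime.

\begin{lemma}\label{L:unif}
For every prime $p$ there is a polynomial $\Delta\in1+\nu A[\nu]$ such that $W_q$ is invertible over $A_q[\nu,\Delta^{-1}]$ for all $q=p^m$.
\end{lemma}

\begin{proof}
The element $p$ is nilpotent in $A_q$, so it suffices to prove invertibility modulo $p$. The operator $\p_k^p=p!\,\p_k^{[p]}$ vanishes on $A_p[\nu]$. Recall Jacobson's formula $(a+X)^p=a^p+X^{p-1}(a)+X^p$ for a derivation $X$ and an element $a$ of a commutative ring of characteristic $p$. It shows that $P_k^p$ acts on $A_p[\nu]$ as multiplication by
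\[
\kappa_k=(\p_k\Phi)^p+\nu^{p-1}\p_k^{p-1}(\p_k\Phi).
\]
Hence
\begin{equation}\label{E:frob}
\sigma_{\beta+p\gamma}=\kappa^\gamma\sigma_\beta\quad\mbox{in } A_p[\nu].
\end{equation}
Since $\bp_l\Phi\in A[\nu]$, we have $\bp_l\kappa_k=\nu^{p-1}\p_k^p(\bp_l\Phi)=0$. Thus $\p\hat\kappa_k/\p t_j=0$, which means that $\hat\kappa_k$ is a series in the variables $\tau_j=t_j^p$. Modulo $\nu$ this series is $x_k^p+\tau_k$. So the determinant $J\in A_p[\nu]$ of the matrix $\p\hat\kappa_k/\p\tau_j$ at $\tau=0$ has constant term $1$. Choose $\Delta\in1+\nu A[\nu]$ which reduces to $J\det W_p$ modulo $p$.

Set $B=A_p[\nu,\Delta^{-1}]$ and
\[
\Lambda=B[t]/(t_1^q,\ldots,t_n^q),\qquad \Lambda'=B[\tau]/(\tau_1^{q/p},\ldots,\tau_n^{q/p})\subset\Lambda.
\]
The elements $\hat\kappa_k-\kappa_k$ generate the $B$-algebra $\Lambda'$, because $J$ is invertible. Their $(q/p)$-th powers vanish. It follows that the elements $\hat\kappa^\gamma$ with $\gamma<q/p$ span $\Lambda'$ over $B$.

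The elements $\hat\sigma_\beta$ with $\beta<p$ span $\Lambda/(\tau)$ over $B$, because $W_p$ is invertible. As the ideal $(\tau)$ is nilpotent, they span $\Lambda$ over $\Lambda'$. By (\ref{E:frob}), the elements $\hat\sigma_\beta$ with $\beta<q$ span $\Lambda$ over $B$. Their coordinates in the basis $t^\alpha$ form the square matrix $W_q$, which is therefore invertible.
\end{proof}

The rings $A_q[\nu,\Delta^{-1}]\subset A_q[[\nu]]$ are stable under the operators $P_k$, $D^{[\alpha]}$, $\p^{[\alpha]}$, and $\bp^{[\alpha]}$, as one sees by inverting the Taylor series of $\Delta$. We say that a series in $A[[\nu]]$ is \emph{rational modulo} $q$ if its product with some element of $1+\nu A[\nu]$ is a polynomial modulo $q$. Equivalently, its coefficients eventually satisfy a linear recurrence over $A_q$. We have established our main result.

\begin{theorem}\label{T:main}
Let $A$ be an admissible ring. Modulo any integer $q\geq2$ the star product on $A[[\nu]]$ is given by the finite formula (\ref{E:main}). In particular, for $f,h\in A$ the series $f\ast h$ is rational modulo $q$.

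For every prime $p$ there is a polynomial $\Delta\in1+\nu A[\nu]$ such that all the rings $A_{p^m}[\nu,\Delta^{-1}]$ are closed under the star product. Hence it defines an associative product on the $p$-adic completion of $A[\nu,\Delta^{-1}]$.
\end{theorem}

In the last statement $\nu$ is no longer a formal parameter. It can be replaced by any element $\nu_0$ of the ring of integers $\mathcal O$ of a finite extension of $\Q_p$. We then get an associative product on the $p$-adic completion of $(A\otimes\mathcal O)[\Delta(\nu_0)^{-1}]$. If $A\neq pA$, this algebra is nonzero for all $\nu_0$ outside finitely many residue classes. Indeed, $\Delta$ remains a nonzero polynomial under a homomorphism of $A$ to a field of characteristic $p$. For $|\nu_0|_p<1$ the product is the sum of the series $\sum\nu_0^rC_r(f,h)$. For $|\nu_0|_p=1$ it is a continuation of that sum.

The theorem carries over to the formal Berezin transform. Write
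\[
f\ast h=\sum_{\alpha,\beta}c_{\alpha\beta}\,\bp^{[\alpha]}f\,\p^{[\beta]}h.
\]
The formal Berezin transform is the operator $I=\sum c_{\alpha\beta}\bp^{[\alpha]}\p^{[\beta]}$. By Theorem \ref{T:int}, the series $c_{\alpha\beta}$ is divisible in $A[[\nu]]$ both by $\alpha!$ and by $\beta!$. It is also a combination of the products $\bar z^{\alpha'}\ast z^{\beta'}$ with coefficients in $\Z[z,\bar z]$. So modulo $q$ the operator $I$ has finite order and rational coefficients.

We will need the following fact about inverses.

\begin{lemma}\label{L:inv}
If $N\in1+\nu A[[\nu]]$ is rational modulo $q$, then its inverse with respect to the star product lies in $A[[\nu]]$ and is rational modulo $q$.
\end{lemma}

\begin{proof}
The inverse $a$ is a geometric series, so it lies in $A[[\nu]]$ by Theorem \ref{T:int}. Let $B\subset A_q[[\nu]]$ be the ring of rational series. It is stable under divided derivatives. By (\ref{E:main}), the equation $N\ast a=1$ becomes modulo $q$ an equation
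\[
\sum_{\beta<q}l_\beta\,\p^\beta a=1,\qquad l_\beta\in B,
\]
whose operator is the identity modulo $\nu$. Take Taylor expansions in the increments $u,\bar u$ of $z,\bar z$ and reduce them modulo the ideal generated by the $q$-th powers of $u^k$ and $\bar u^l$. Over $A_q$ this ideal is stable under $\p/\p u^k$. We obtain a square linear system for the finitely many series $\p^{[\alpha]}\bp^{[\beta]}a$ with $\alpha,\beta<q$. Its matrix has entries in $B$ and is the identity modulo $\nu$. By Cramer's rule, $a\in B$.
\end{proof}

\section{Congruences for the Bergman coefficients}

Let $L$ be a positive Hermitian line bundle on a compact complex manifold. Given a local holomorphic frame $e$, set $\psi=|e|^{-2}$ and $\Phi=\log\psi$. We use the measure $d\mu=\pi^{-n}\det g\,dV$, where $dV$ is the Lebesgue measure. The Bergman kernel of $L^k$ has on the diagonal an asymptotic expansion $k^n\sum_ja_jk^{-j}$ with $a_0=1$ (see \cite{Z}). Set $a=\sum_ja_j\nu^j$.

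Let $s=1/\nu$ and
\[
\Xi(x,y)=\frac{\psi(x,\bar x)\,\psi(y,\bar y)}{\psi(x,\bar y)\,\psi(y,\bar x)}.
\]
Expanding the integral
\begin{equation}\label{E:circ}
(f\circ h)(x)=s^n\int f(x,\bar y)\,h(y,\bar x)\,\Xi(x,y)^{-s}\,d\mu(y)
\end{equation}
at $y=x$ by the Laplace method, we get a formal deformation $\circ$ of the pointwise product. Only Taylor series at $x$ enter the expansion, so no analyticity is needed. It is known that the product $\circ$ is associative and that its unity is the series $a$ (see \cite{RT}, \cite{KS}, \cite{C}).

We recall how $\circ$ is related to the standard star product. Let $c$ be the $\circ$-inverse of the constant $1$. The product $f\circ c\circ h$ is associative, has the unity $1$, and differentiates $f$ only in $\bar z$ and $h$ only in $z$. Differentiating (\ref{E:circ}), we find that $(\p_k\Phi)\circ h=P_k(1\circ h)$, and similarly on the right. So this product satisfies (\ref{E:def}) and equals $f\ast h$. For the series $N:=1\circ1$ we get
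\begin{equation}\label{E:Na}
N\ast a=1\circ1\circ c\circ a=1.
\end{equation}

\begin{lemma}\label{L:N}
If an admissible ring $A$ contains $\psi$ and $1/\psi$, then
\[
N=\sum_{j=0}^\infty\frac{N_j\,\nu^j}{(1-\nu)(1-2\nu)\cdots(1-(n+j)\nu)},
\]
where $N_0=1$ and $N_j\in\lceil j/n\rceil!\,A$.
\end{lemma}

\begin{proof}
Set $u=y-x$ and $v_k=g_{k\bar l}(x)\bar u^l$. The Taylor series of $\Xi$ has the form
\[
1+u\cdot v+\sum_ib_iw_i,
\]
where $b_i\in A$ and $w_i$ are monomials in $u,v$ of degree at least $3$. Each $w_i$ is divisible by some $u^k$, since $\Xi=1$ for $u=0$. The Taylor series of $\det g(y)/\det g(x)$ lies in $A[[u,v]]$. By the multinomial theorem, $\Xi^{-s}$ is the sum of the terms
\[
(-1)^M\,\frac{s(s+1)\cdots(s+M-1)}{\prod_im_i!}\,\prod_i(b_iw_i)^{m_i}\,(1+u\cdot v)^{-s-M},
\]
where $M=\sum_im_i$. For large $r$ we have
\[
\frac{\det g(x)}{\pi^n}\int_{\C^n}\frac{u^\gamma v^{\gamma'}\,dV}{(1+u\cdot v)^r}=\frac{\delta_{\gamma\gamma'}\,\gamma!}{(r-1)(r-2)\cdots(r-n-|\gamma|)}.
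\]
Multiply one of the terms of $\Xi^{-s}$ by a monomial from the Taylor series of the density. The integral vanishes unless the resulting monomial is $u^\gamma v^\gamma$. In this case set $j=|\gamma|-M$. The contribution to $N$ is an element of $A$ times
\[
\frac{\gamma!}{\prod_im_i!}\cdot\frac{s^n}{(s-1)(s-2)\cdots(s-n-j)}.
\]
Since $2|\gamma|\geq3M$, we have $M\leq2j$. Hence there are finitely many contributions for each $j$, and $N_0=1$.

Assign to each $i$ an index $k$ such that $u^k$ divides $w_i$, and let $M_k$ be the sum of the numbers $m_i$ assigned to $k$. Then $\gamma_k\geq M_k$, and $\gamma!/\prod_im_i!$ is an integer divisible by $\prod_k(\gamma_k-M_k)!$. The numbers $\gamma_k-M_k$ add up to $j$, so one of them is at least $\lceil j/n\rceil$.
\end{proof}

Modulo any integer the sum in Lemma \ref{L:N} is finite. Lemma \ref{L:inv} and formula (\ref{E:Na}) now give the following theorem.

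\begin{theorem}\label{T:berg}
If an admissible ring $A$ contains $\psi$ and $1/\psi$, then all Bergman coefficients $a_j$ lie in $A$, and the series $\sum_ja_j\nu^j$ is rational modulo every integer.
\end{theorem}

For example, let $x$ be a rational point of a smooth projective variety over $\Q$ with the metric induced by the Fubini--Study metric. Then all the numbers $a_j(x)$ lie in $\Z[1/d]$ for a single integer $d$. They form an eventually periodic sequence modulo every integer prime to $d$.

\section{Rationality over the complex numbers}

\begin{theorem}\label{T:complex}
Let $\ast$ be the standard star product of an analytic potential $\Phi$. Assume that $d\Phi$, $f$, and $h$ are given at the origin by algebraic power series in $z,\bar z$. Set $F(\nu)=(f\ast h)(0)$.
\begin{enumerate}
\item The series $F$ is either rational or transcendental over $\C(\nu)$.
\item Let the Taylor coefficients of $d\Phi$, $f$, and $h$ lie in $\Q(i)$. If $F$ converges near $0$ and extends meromorphically to $\C$, then it is rational. If it extends to an entire function, then it is a polynomial.
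\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Eisenstein's theorem and Theorems \ref{T:int} and \ref{T:main}, there is a finitely generated ring $S\subset\C$ such that $F\in S[[\nu]]$ and $F$ is rational modulo every integer. So $F$ is rational modulo every maximal ideal of $S$.

Let $K$ be the field of fractions of $S$. If $F$ is algebraic over $\C(\nu)$, then it is algebraic over $K(\nu)$, because the existence of an equation of given degree is a linear condition. Let $H\in K[\nu,Y]$ be an irreducible polynomial with $H(\nu,F)=0$. It is absolutely irreducible, since $K$ is algebraically closed in $K((\nu))$. By the Bertini--Noether theorem, there is a maximal ideal of $S$ modulo which $H$ is defined, is irreducible, and has the same degree in $Y$. This reduction has a root which is a rational function of $\nu$. So the degree is $1$.

(2) We regard $z$ and $\bar z$ as independent variables. Subtract the purely holomorphic and antiholomorphic terms from $\Phi$, and make a linear change of $\bar z$ over $\Q(i)$ so that $g_{k\bar l}(0)=\delta_{kl}$. The dilation by an integer $b$ transforms the star product into that of the potential $b^{-2}\Phi(bz,b\bar z)$ with the parameter $\nu/b^2$.

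By Eisenstein's theorem, $b$ can be chosen so that the differential of the new potential has Taylor coefficients in $\Z[i]$, as do nonzero integer multiples of the dilated functions $f$ and $h$. By Theorem \ref{T:int}, a nonzero integer multiple $G$ of $F(b^2\nu)$ lies in $\Z[i][[\nu]]$. Borel's theorem \cite{B} states that a series with integer coefficients which is meromorphic in a disc of radius greater than $1$ is rational. We apply it to the series formed by the real parts and by the imaginary parts of the coefficients of $G$. Both are meromorphic, being combinations of $G(\nu)$ and $\overline{G(\bar\nu)}$. Finally, an entire rational function is a polynomial.
\end{proof}

By Theorem \ref{T:berg} and the same proof, the first statement also holds for the Bergman series at any point of a submanifold of a projective space.

Both alternatives occur. Let $n=1$. For $\Phi=z\bar z$ the product $(1-\bar z)^{-1}\ast(1-z)^{-1}$ is equal at the origin to $\sum_rr!\,\nu^r$. For $\Phi=z\bar z+z^2\bar z^2$ we have $\sigma_2=(1+2\nu)\bar z^2$ at $z=0$, whence
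\[
(\bar z^2\ast z^2)(0)=\frac{2\nu^2}{1+2\nu}.
\]
Thus a denominator is needed in Theorem \ref{T:main} even for a polynomial potential. The hypothesis that $A$ contain the first derivatives of the potential cannot be replaced by the hypothesis that it contain the metric tensor. Indeed, for $\Phi=\log z\log\bar z$ we have $g_{1\bar1}=1/(z\bar z)$, while $\bar z\ast z=\mathrm e^\nu z\bar z$.

We conclude by writing out formula (\ref{E:main}) for the standard star product with $n=1$ and $q=3$. Let $\Gamma=D\p^2\Phi$ be the Christoffel symbol and $R=-D^2\p^2\Phi$ the curvature. Then $\sigma_1=x$, $\sigma_2=x^2+\nu\p^2\Phi$, and $\det W_3=1-\nu R/2$. We get
\[
f\ast h\equiv fh+\nu\,Df\,\p h+\frac{\nu^2}{1-\nu R/2}\,(D^{[2]}f)\,(\p^2h-\Gamma\p h)\pmod3.
\]
Expanding the fraction, we recover the terms $\frac12\nu^2\gamma^2+\frac14\nu^3\rho_{2,2}+\frac18\nu^4\tilde\rho$ of the invariant symbol computed in \cite{Inv}.

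\end{document}
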